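\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Sk}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathsf D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spn}{\operatorname{span}}
\numberwithin{equation}{section}

\begin{document}

\title[Nonuniqueness for parabolic Reiner--Rivlin fluids]{Nonuniqueness of Lipschitz flows for strongly parabolic Reiner--Rivlin fluids}
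\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider unforced three-dimensional incompressible flows whose viscous stress is a smooth isotropic function of the strain rate. The uniqueness theory of weak solutions rests on monotonicity of the stress, whereas classical solvability needs only strong parabolicity. We show that strong parabolicity implies neither weak-strong uniqueness nor partial regularity. Arbitrarily close to the Navier--Stokes law, in any H\"older norm of exponent less than one, we construct a strongly parabolic law with the following property. For an open set of initial data there are a global strong solution and infinitely many other global solutions, which have bounded velocity gradient, satisfy the local energy equality, and are nowhere $C^1$ in an open region. The regularity is sharp: solutions with continuous gradient are unique. The proof is by convex integration, based on an explicit $T_3$-configuration and a controllability argument.
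\end{abstract}

\maketitle

\section{Introduction}

Let $0<T\le\infty$, and let $\Omega$ be the torus $\T^3=(\R/2\pi\mathbb Z)^3$ or the channel $\{x\in\T^3:0<x_2<1\}$. An incompressible viscous fluid in $\Omega$, free of body forces, obeys
\begin{equation}\label{eq}
u_t+\dv(u\otimes u)+\nabla\pi=\dv S(\D u),\quad \dv u=0\qquad\text{in }\Omega_T=\Omega\times(0,T).
\end{equation}
Here $\D u=(\nabla u)^s$ is the symmetric part of the velocity gradient. It takes values in the space $\Sy$ of symmetric trace-free $3\times3$ matrices. By a \emph{law} we mean a smooth map $S\colon\Sy\to\Sy$ that is frame indifferent, that is,
\begin{equation}\label{iso}
S(QDQ^T)=QS(D)Q^T\qquad\forall\,D\in\Sy,\ Q\in O(3).
\end{equation}
These are the \emph{Reiner--Rivlin}, or \emph{Stokesian}, fluids \cite{TN}. The choice $S(D)=2\nu D$ gives the Navier--Stokes equations. A law has a \emph{potential} if $S=\Phi'$ for an $O(3)$-invariant function $\Phi$ on $\Sy$.

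We call $u$ a \emph{Lipschitz solution} if it is bounded and continuous on $\bar\Omega\times[0,T)$, $\nabla u\in L^\infty(\Omega_T)$, and \eqref{eq} holds in distributions with some $\pi\in L^\infty(0,T;L^2)$. Then $u_t\in L^\infty(0,T;H^{-1})$, so the equation may be tested with $u$ times a cutoff function. This gives the local energy equality
\begin{equation}\label{energy}
\partial_t\tfrac{|u|^2}2+\dv\Big(\big(\tfrac{|u|^2}2+\pi\big)u-S(\D u)u\Big)=-S(\D u):\D u .
\end{equation}
On the torus, therefore, a Lipschitz solution is a Leray--Hopf solution, is suitable in the sense of \cite{CKN}, and belongs locally in time to every Prodi--Serrin class.

The strain rates $(a\otimes\xi)^s$, $a\cdot\xi=0$, of solenoidal plane waves are exactly the singular matrices in $\Sy$. Accordingly, a law is \emph{strongly parabolic} if for some $c>0$
\begin{equation}\label{P}
S'(D)H:H\ge c|H|^2\qquad\forall\,D,H\in\Sy\ \text{ with }\det H=0 .
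\end{equation}
Such a law is dissipative, $S(D):D\ge c|D|^2$ (see Section \ref{s-law}), and its Cauchy problem is locally well posed for smooth data (Proposition \ref{strong}). The theory of weak solutions, however, is built on \emph{monotonicity}:
\begin{equation}\label{M}
(S(D_1)-S(D_2)):(D_1-D_2)\ge0\qquad\forall\,D_1,D_2\in\Sy .
\end{equation}
In two dimensions every trace-free symmetric matrix is the strain rate of a plane wave, so parabolicity implies monotonicity. In three dimensions it does not. The question addressed here is whether the two basic facts about weak solutions of the Navier--Stokes equations, weak-strong uniqueness and the regularity of bounded solutions, extend to all strongly parabolic laws. We show that both fail, even for Lipschitz solutions.

For monotone laws with growth $|D|^{p-1}$, existence and uniqueness go back to Ladyzhenskaya \cite{La}; see \cite{MNRR,DRW} for later developments. Weak-strong uniqueness under monotonicity is proved in great generality by Abbatiello \& Feireisl \cite{AF}. Existence under weakened forms of monotonicity is studied by Dreyfuss \& Hungerb\"uhler \cite{DH}. On the negative side, Buckmaster \& Vicol \cite{BV} proved nonuniqueness of weak solutions of the Navier--Stokes equations. Nonunique Leray--Hopf solutions were constructed by Albritton, Bru\'e \& Colombo \cite{ABC} with a force, and recently in \cite{HWY,CIJP,HQSZ} without one. Burczak, Modena \& Sz\'ekelyhidi \cite{BMS} obtained them for power-law fluids with $p<6/5$. The laws in all these examples are monotone. Nonuniqueness of Leray--Hopf solutions can then occur only where no Lipschitz solution exists.

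The closest precedents concern systems without incompressibility and frame indifference. M\"uller \& \v Sver\'ak \cite{MS} and Sz\'ekelyhidi \cite{Sz} used $T_N$-configurations to construct nowhere $C^1$ Lipschitz solutions of elliptic systems. M\"uller, Rieger \& \v Sver\'ak \cite{MRS} treated forced parabolic systems. Yan \cite{Y} formulated an open-set condition on the flux, Condition (OC), which yields nonuniqueness for unforced diffusion systems. Guo, Kim \& Yan \cite{GKY} obtained nowhere $C^1$ solutions of polyconvex gradient flows. In these works the flux may be any function of the full gradient, and in the examples one makes the configuration nondegenerate by adjusting the derivative of the flux at finitely many points. That freedom is missing here. A potential is a function of only two invariants, and \eqref{iso} determines $S'(D)$ in three of the five directions from the value $S(D)$. We replace this step by a controllability argument, in which the configuration is traversed several times.

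Our structural hypothesis, Condition (L) (Definition \ref{condL}), is of the same type as Condition (OC) in \cite{Y}. It concerns an open set $\U$ of pairs (velocity gradient, stress). We write $\cO(S)$ for the set of strain rates that occur in some such $\U$; it is open and $O(3)$-invariant. We begin with the general existence theorem.

\begin{thm}\label{general}
Let $S$ satisfy Condition {\rm(L)} with $\U$ and $c_0$, and let $O\subset\Omega_T$ be a nonempty bounded open set. Let $\bar u$ be continuous on $\bar\Omega\times[0,T)$, let $\bar u$, $\nabla\bar u$ and $\bar\Sigma\colon\Omega_T\to\Sy$ be bounded, and let $\bar\pi\in L^\infty(0,T;L^2)$. Assume
\begin{equation}\label{sub}
\bar u_t+\dv(\bar u\otimes\bar u)+\nabla\bar\pi=\dv\bar\Sigma,\quad\dv\bar u=0\qquad\text{in }\Omega_T .
\end{equation}
Assume also that $(\nabla\bar u,\bar\Sigma)$ is continuous on $O$ with values in $\U$, and that $\bar\Sigma=S(\D\bar u)$ outside $O$. Then $\bar u$ is a uniform limit of Lipschitz solutions $u$ of \eqref{eq} such that $u=\bar u$ outside $O$ and $\D u$ has essential oscillation greater than $c_0$ on every ball in $O$.
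\end{thm}

Our main construction shows that Condition (L) is compatible with \eqref{iso} and \eqref{P}.

\begin{thm}\label{law}
Let $S_0$ be a law with a uniformly convex potential, for instance $S_0(D)=2\nu D$. Let $D_*\in\Sy$ have three distinct eigenvalues, and let $0<\alpha<1$ and $\epsilon>0$. Then there is a strongly parabolic law $S$ with a potential such that
\begin{itemize}
\item[(a)] $\|S-S_0\|_{C^\alpha(\Sy)}<\epsilon$, and $S=S_0$ outside the $\epsilon$-neighborhood of $\{QD_*Q^T:Q\in O(3)\}$;
\item[(b)] $D_*\in\cO(S)$.
\end{itemize}
Property {\rm(b)} persists for all laws that are sufficiently $C^1$-close to $S$ on a fixed ball. In particular, it holds for some strongly parabolic law with a polynomial potential.
\end{thm}

To produce fields $(\bar u,\bar\Sigma)$ we use strong solutions. Let $H^k$ denote the Sobolev space of solenoidal fields on $\T^3$ with mean zero, and put
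\[
E_T=H^1(0,T;H^3)\cap L^2(0,T;H^5)\subset C_b([0,T);H^4).
\]
A \emph{strong solution} is a solution in $E_T$. We call $u_0\in H^4$ \emph{$T$-regular} if the following holds for every smooth $F\colon\T^3\times\R\to\Sy$ that vanishes for $t\ge1$. For all small $\delta\ge0$, equation \eqref{eq} with the additional force $\delta\dv F$ has a solution $u^\delta\in E_T$ with $u^\delta(0)=u_0$, and $u^\delta\to u^0$ in $E_T$ as $\delta\to0$. The next result is proved by standard methods in Section \ref{s-strong}.

\begin{pro}\label{strong}
Let $S$ be a strongly parabolic law and $\Omega=\T^3$.
\begin{itemize}
\item[(a)] Every smooth $u_0\in H^4$ is $T$-regular for some $T>0$.
\item[(b)] Every smooth shear flow $(v_0(x_2),0,0)\in H^4$ has a neighborhood in $H^4$ consisting of $\infty$-regular data.
\item[(c)] Two Lipschitz solutions with the same datum coincide if both gradients are continuous on $\T^3\times[0,T)$.
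\end{itemize}
\end{pro}

These three results answer the question raised above.

\begin{thm}\label{cauchy}
Let $S$ be a strongly parabolic law and $\Omega=\T^3$. Let $u_0$ be $T$-regular, and suppose $\D u_0(x_0)\in\cO(S)$ for some $x_0$. Then, besides its strong solution, $u_0$ has infinitely many Lipschitz solutions on $\Omega_T$. Their strain rates are discontinuous at every point of a cylinder $B_r(x_0)\times(0,r)$. In particular:
\begin{itemize}
\item[(i)] this holds, with some $T>0$, for every smooth $u_0\in H^4$ whose strain rate meets $\cO(S)$;
\item[(ii)] if $\cO(S)$ contains a nonzero singular matrix, it holds with $T=\infty$ for a nonempty open set of data in $H^4$.
\end{itemize}
\end{thm}

\begin{proof}
Put $A_0=\nabla u_0(x_0)$. By Lemma \ref{star} we can choose $\U$, containing a point $(A_0,\Sigma_0)$, which has property \eqref{starshaped}. Let $\Xi=\Sigma_0-S(A_0^s)$. Since $\U$ is open, there is $\rho>0$ such that
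\[
(A,S(A^s)+s\Xi)\in\U\qquad\text{if }\tr A=0,\ |A-A_0|<\rho,\ 0<s\le1 .
\]
Choose $r<\min\{1,T\}$ so that $|\nabla u^0-A_0|<\rho/2$ on $O=B_r(x_0)\times(0,r)$. Take a smooth $\chi$ with $0\le\chi\le1$ and $\{\chi>0\}=O$, and let $u^\delta$ correspond to $F=\chi\Xi$. For small $\delta>0$, Theorem \ref{general} applies to $\bar u=u^\delta$ and $\bar\Sigma=S(\D u^\delta)+\delta\chi\Xi$. The resulting solutions have datum $u_0$. They differ from $u^\delta$, whose gradient is continuous, and they converge to it. Hence there are infinitely many.

Assertion (i) follows from Proposition \ref{strong}(a). A nonzero singular matrix in $\Sy$ has eigenvalues $\gamma/2,0,-\gamma/2$ with $\gamma>0$. For (ii), apply Proposition \ref{strong}(b) to $(\gamma\sin x_2,0,0)$ and take $x_0=0$.
\end{proof}

With no-slip walls, the whole flow can be irregular. Note that the shear rate $\gamma$ below may be as small as we please.

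\begin{cor}\label{couette}
Let $\Omega$ be the channel, let $\bar u=(\gamma x_2,0,0)$ be a plane Couette flow with $\gamma>0$, and let $S$ be given by Theorem \ref{law} with $D_*=\D\bar u$. Then for each $T<\infty$ there are infinitely many Lipschitz solutions with the same initial and boundary values as $\bar u$ whose strain rates are nowhere continuous in $\Omega_T$.
\end{cor}

\begin{proof}
By Lemma \ref{star}, some $\U$ contains a point $(\nabla\bar u,\bar\Sigma)$. Apply Theorem \ref{general} with this constant $\bar\Sigma$, with $\bar\pi=0$ and $O=\Omega_T$.
\end{proof}

\begin{remk}
The results are sharp in three respects. Bounded gradients cannot be replaced by continuous ones, by Proposition \ref{strong}(c). The $C^\alpha$ norm in Theorem \ref{law} cannot be replaced by the $C^1$ norm, and the dimension cannot be lowered to two. In these last two cases the law would be monotone, and Gronwall's inequality would give uniqueness of Lipschitz solutions. For the same reason, nothing is asserted about the Newtonian law itself.
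\end{remk}

\section{Wave cone and admissible laminates}\label{s-wave}

Let $Z=\{(A,\Sigma):A\in\R^{3\times3},\ \tr A=0,\ \Sigma\in\Sy\}$, and measure the failure of the constitutive relation by
\[
e(A,\Sigma)=|\Sigma-S(A^s)| .
\]
The \emph{wave cone} is
\[
\Lambda=\{(a\otimes\xi,K)\in Z:\ |\xi|=1,\ a\cdot\xi=0,\ K\xi\in\R\xi\}.
\]
It contains every $(0,K)$, because $K$ has an eigenvector. We write $N^\circ$ for the trace-free part of a matrix $N$. For a bounded open $G\subset\R^3\times\R$, let $\mathcal P(G)$ be the space of $(w,R)\in C_c^\infty(G;\R^3\times\Sy)$ such that
\[
\dv w=0,\qquad w_t+\nabla q=\dv R\ \text{ for some }q\in C_c^\infty(G),\qquad\int_GR=0 .
\]
The following localized plane waves are analogous to those of \cite{DS,Y}.

\begin{lem}\label{wave}
Let $C\in\Lambda$ and $\theta,\epsilon\in(0,1)$. There is $(w,R)\in\mathcal P(G)$ such that $|w|<\epsilon$ and $(\nabla w,R)$ stays within distance $\epsilon$ of the segment $[-\theta C,(1-\theta)C]$. Moreover, $(\nabla w,R)$ equals $(1-\theta)C$ and $-\theta C$ on disjoint open sets of measure at least $(1-\epsilon)\theta|G|$ and $(1-\epsilon)(1-\theta)|G|$, respectively.
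\end{lem}

\begin{proof}
Let $C=(a\otimes\xi,K)$, and write $K=k_0I+k_1b_1\otimes b_1+k_2b_2\otimes b_2$ with $b_i\perp\xi$. For $b\perp\xi$, the skew matrix $L_b=b\otimes\xi-\xi\otimes b$ satisfies $L_b\xi=b$. Given $h\in C_c^\infty(G)$, set
\[
w=L_a\nabla\Delta h,\qquad M=2\,\D(L_a\nabla h),\qquad N=\sum_{i=1}^2k_iL_{b_i}(\nabla^2\Delta h)L_{b_i}^T .
\]
Then $\dv w=0$, $M$ takes values in $\Sy$, $\dv M=w$, and $N$ is symmetric with $\dv N=0$. Hence $(w,R)\in\mathcal P(G)$ for $R=M_t+N^\circ$, with $q=-\frac13\tr N$.

Let $g$ be smooth and $1$-periodic with mean zero and $-\theta\le g\le1-\theta$. Choose it equal to $1-\theta$ and $-\theta$ on open intervals of lengths close to $\theta$ and $1-\theta$. Let $f$ be periodic with $f''''=g$. Take $\zeta\in C_c^\infty(G;[0,1])$ equal to $1$ on an open set $G'$ of nearly full measure, and put $h=\lambda^{-4}\zeta f(\lambda\xi\cdot x)$. As $\lambda\to\infty$,
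\[
w=O(\lambda^{-1}),\qquad(\nabla w,R)=\zeta g(\lambda\xi\cdot x)\,C+O(\lambda^{-1}),
\]
and the last error term vanishes on $G'$. The measure estimates follow for large $\lambda$ by periodic averaging.
\end{proof}

\begin{defn}
Let $\U\subset Z$. A \emph{splitting in $\U$} replaces an atom $m\delta_z$ of a measure by $m\theta\delta_{z'}+m(1-\theta)\delta_{z''}$, where
\[
z=\theta z'+(1-\theta)z'',\quad0<\theta<1,\quad z'-z''\in\Lambda,\quad[z',z'']\subset\U .
\]
An \emph{admissible laminate in $\U$} with barycenter $z\in\U$ is a measure obtained from $\delta_z$ by finitely many splittings in $\U$. Its \emph{skeleton} is the union of $\{z\}$ and the segments used; this is a compact subset of $\U$.
\end{defn}

\begin{lem}\label{lam}
Let $\sum_im_i\delta_{z_i}$ be an admissible laminate with barycenter $z$, and let $\epsilon\in(0,1)$. There is $(w,R)\in\mathcal P(G)$ such that $|w|<\epsilon$ and $z+(\nabla w,R)$ stays within distance $\epsilon$ of the skeleton. Moreover, $z+(\nabla w,R)=z_i$ on disjoint open sets $G_i$ with $|G_i|\ge(1-\epsilon)m_i|G|$.
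\end{lem}

\begin{proof}
Use induction on the number of splittings. When $z_i$ is split, apply Lemma \ref{wave} in $G_i$ with a smaller tolerance and add the result.
\end{proof}

\begin{defn}[Condition (L)]\label{condL}
A law $S$ satisfies \emph{Condition} (L) with a nonempty bounded open set $\U\subset Z$ and a number $c_0>0$ if the following holds. For every $z\in\U$ and $\epsilon>0$ there is an admissible laminate $m$ in $\U$ with barycenter $z$ such that
\[
\int e\,dm<\epsilon,\qquad\operatorname{diam}\{A^s:(A,\Sigma)\in\operatorname{supp}m\}>c_0 .
\]
We let $\cO(S)$ be the set of all $A^s$ such that $(A,\Sigma)$ belongs to some such $\U$.
\end{defn}

\begin{lem}\label{star}
The set $\cO(S)$ is open and $O(3)$-invariant. If $A_0^s\in\cO(S)$, then Condition {\rm(L)} holds with a set $\U$ that contains a point $(A_0,\Sigma_0)$ and satisfies
\begin{equation}\label{starshaped}
(A,\Sigma)\in\U,\ 0<s\le1\quad\Longrightarrow\quad(A,s\Sigma+(1-s)S(A^s))\in\U .
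\end{equation}
\end{lem}

\begin{proof}
Condition (L) is preserved under conjugation by $O(3)$ and under addition of a fixed skew matrix to $A$. This proves everything except \eqref{starshaped}.

Enlarge $\U$ by all the points on the right of \eqref{starshaped}. The new set is bounded. It is open, because for each $s$ the map in \eqref{starshaped} is a homeomorphism of $Z$. A new point can be split, in a direction $(0,K)$, into the original point $(A,\Sigma)$ and a point where $e$ is arbitrarily small. We then continue with a laminate for $(A,\Sigma)$.
\end{proof}

\section{A $T_3$-configuration and the Condition (L)}\label{s-T3}

In this section we prove Theorem \ref{law}.

\subsection{A function of two variables}
Identify the diagonal matrices in $\Sy$ with $\fa=\{p\in\R^3:p_1+p_2+p_3=0\}$. The singular ones are the multiples of
\[
h_1=(0,1,-1),\qquad h_2=(-1,0,1),\qquad h_3=(1,-1,0).
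\]
Let $Jp=(p_2-p_3,\,p_3-p_1,\,p_1-p_2)$. On $\fa$, the map $J$ is $\sqrt3$ times a rotation by a right angle, and it commutes with cyclic permutations. Indices are taken modulo $3$. Define
\[
p^1=(-1,2,-1),\quad p^2=(-1,-1,2),\quad p^3=(2,-1,-1),\qquad x^k=p^k+h_k .
\]
Then $p^{k+1}=p^k-3h_k$. Thus $x^1,x^2,x^3$ form a $T_3$-configuration of strains, of the kind known from \cite{BFJK}. In the next lemma we use products of positive parts, a familiar device for such configurations; compare \cite{Ta}.

\begin{lem}\label{G1}
There is a smooth $G_1\colon\fa\to\R$ such that, for $k=1,2,3$,
\begin{itemize}
\item[(a)] $G_1''(p)h_k\cdot h_k\ge|h_k|^2$ for all $p\in\fa$;
\item[(b)] $\nabla G_1(x^k)=\frac73Jx^k$;
\item[(c)] $G_1''(x^k)-\frac73J$ is invertible on $\fa$.
\end{itemize}
\end{lem}

\begin{proof}
Let
\[
G_0(p)=\tfrac12|p|^2+20\sum_{j=1}^3\big(-p_j-\tfrac{11}{10}\big)_+\big(p_{j+1}+\tfrac{11}{10}\big)_+ .
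\]
Along $h_j$ and $h_{j+1}$, one factor of the $j$th product is constant. Along $h_{j+2}$, both factors are nonnegative, convex and nonincreasing. So each product is convex along all three directions.

Near $x^2=(-2,-1,3)$ we have $G_0=\frac12|p|^2-20(p_1+\frac{11}{10})(p_2+\frac{11}{10})$. The gradient of this expression in $\R^3$ at $x^2$ is $(-4,17,3)$. Its projection onto $\fa$ is $\frac73(-4,5,-1)=\frac73Jx^2$. The Hessian on $\fa$ has eigenvectors $(1,-1,0)$ and $(1,1,-2)$, with eigenvalues $21$ and $-\frac{17}3$. Hence
\[
\det\big(G_0''(x^2)-\tfrac73J\big)=-119+\tfrac{49}3\ne0 .
\]
The same holds at $x^1$ and $x^3$ by cyclic symmetry. Let $G_1$ be the convolution of $G_0$ on $\fa$ with a radial mollifier of small support. Then (a) holds, and $G_1-G_0$ is constant near each $x^k$.
\end{proof}

\subsection{The law}\label{s-law}
By \eqref{iso}, any law $S$ maps $\fa$ into $\fa$. Let $\lambda\in\fa$ have distinct entries, and put $s=S(\lambda)$. Differentiating \eqref{iso} in $Q$ shows that $S'(\lambda)$ preserves the off-diagonal matrices and acts on them by
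\begin{equation}\label{mu}
(S'(\lambda)H)_{ij}=\mu_{ij}H_{ij},\qquad\mu_{ij}=\frac{s_i-s_j}{\lambda_i-\lambda_j}\quad(i\ne j).
\end{equation}
In particular, \eqref{P} gives $\mu_{ij}\ge c$, and so $s\cdot\lambda=\frac13\sum_{i<j}\mu_{ij}(\lambda_i-\lambda_j)^2\ge c|\lambda|^2$. This is the dissipativity mentioned in the introduction.

\begin{lem}\label{config}
Under the hypotheses of Theorem \ref{law}, there is a strongly parabolic law $S$ with a potential that satisfies assertion {\rm(a)} of that theorem and has the following properties. There are $\eta,\beta>0$ and $P_k,X_k\in\fa\times\fa$ such that $X_k$ lies on the graph of $S$, the first component of $P_1$ is conjugate to $D_*$, and
\begin{equation}\label{T3}
X_k=P_k+C_k,\qquad P_{k+1}=P_k-3C_k,\qquad C_k=\eta(h_k,\beta Jh_k).
\end{equation}
At the first component of $X_k$, let $B_k$ be the restriction of $S'$ to $\fa$, and let $\mu^k_{ij}$ be the numbers \eqref{mu}. Then
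\begin{itemize}
\item[(N1)] $B_kh_k\cdot h_k>0$, and $B_k-\beta J$ is invertible;
\item[(N2)] for each $i\ne j$, the numbers $\mu^1_{ij},\mu^2_{ij},\mu^3_{ij}$ exceed $3\beta$ and are not all equal.
\end{itemize}
\end{lem}

\begin{proof}
Let $\lambda(D)\in\fa$ be the vector of eigenvalues of $D$ in decreasing order. It is smooth near the orbit of $D_*$. Put $d=\lambda(D_*)$, and let $\Phi_0$ be the potential of $S_0$.

\emph{Step 1.} Using a cutoff function of $(\lambda(D)-d)/r$, replace $\Phi_0$ near the orbit by its second-order Taylor polynomial in $\lambda$ at $d$. This changes $\Phi_0$ by $O(r)$ in $C^2$. We may therefore assume that
\[
S_0(\lambda)=s^*+B(\lambda-d)\qquad\text{for $\lambda\in\fa$ near $d$},
\]
where $B$ is symmetric and positive definite on $\fa$. By \eqref{mu} and uniform convexity, $m_{ij}=(s_i^*-s_j^*)/(d_i-d_j)>0$.

\emph{Step 2.} Let $b(p)=\frac12Bp\cdot p$, and fix $r_0>\max_kb(x^k)$. Choose a smooth convex $\theta$ that is constant on $(-\infty,r_0]$, has $\theta'>0$ on $(r_0,\infty)$, and satisfies $\theta(r)=r$ for large $r$. Take $\chi\in C_c^\infty(\fa)$ with $\chi=1$ on $\{b\le r_0+2\}$, and set
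\[
G=\theta\circ b+\kappa\chi G_1 .
\]
We claim that for every small $\kappa>0$ there is $c>0$ such that
\begin{equation}\label{LH}
G''(p)h\cdot h+\sum_{i\ne j}m_{ij}H_{ij}^2\ge c|H|^2
\end{equation}
for all $p\in\fa$ and all singular $H\in\Sy$, where $h$ is the diagonal part of $H$.

We have $(\theta\circ b)''\ge\theta'(b)B\ge0$. On $\{b\ge r_0+1\}$ the left side of \eqref{LH} is thus uniformly positive definite when $\kappa=0$, and it remains so for small $\kappa$. Next consider the compact set $\{b\le r_0+1\}$. A singular $H$ with no off-diagonal entries is a multiple of some $h_k$. By Lemma \ref{G1}(a) and compactness, there is $C$ such that on this set
\[
G_1''(p)h\cdot h+C\sum_{i\ne j}m_{ij}H_{ij}^2\ge\tfrac12|H|^2\qquad\text{for all singular }H .
\]
So \eqref{LH} holds there if $\kappa\le1/C$. Fix $\kappa$ such that \eqref{LH} holds and $7\kappa<\min m_{ij}$, and put $\beta=7\kappa/3$.

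\emph{Step 3.} The function $g=G-b$ has compact support. For small $\eta>0$, define the smooth invariant function
\[
\Phi(D)=\Phi_0(D)+\eta^2g\Big(p^1+\frac{\lambda(D)-d}\eta\Big),\qquad S=\Phi' .
\]
Then $S-S_0$ is supported within distance $O(\eta)$ of the orbit, has size $O(\eta)$, and has derivative $O(1)$. This gives Theorem \ref{law}(a) by interpolation.

Let $p$ range over a fixed ball containing $\operatorname{supp}g$ and the points $x^k$, and let $\lambda=d+\eta(p-p^1)$. Then
\[
S(\lambda)=s^*-\eta Bp^1+\eta\nabla G(p),\qquad S'(\lambda)|_\fa=G''(p),\qquad\mu_{ij}=m_{ij}+O(\eta).
\]
By \eqref{LH} and \eqref{iso}, the law $S$ is strongly parabolic for small $\eta$.

\emph{Step 4.} Define the affine map
\[
\iota(p)=\big(d+\eta(p-p^1),\ s^*-\eta Bp^1+\eta\beta Jp\big),
\]
and put $P_k=\iota(p^k)$ and $X_k=\iota(x^k)$. Then \eqref{T3} holds. Since $G-\kappa G_1$ is constant near $x^k$, Lemma \ref{G1} shows that $X_k$ lies on the graph and that (N1) holds. Also, $\mu^k_{ij}>3\beta=7\kappa$ for small $\eta$.

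Finally, write $\iota(p)=(\lambda,s)$. The affine map $p\mapsto(\lambda_i-\lambda_j,s_i-s_j)$ from $\fa$ to $\R^2$ is bijective, because $Jh_l$ is nonzero and orthogonal to $h_l$ for each $l$. The points $x^1,x^2,x^3$ are not collinear, so their images do not lie on one line through the origin. Hence the three slopes $\mu^k_{ij}$ are not all equal.
\end{proof}

\subsection{Segments that end on the graph}
Let $\Sk$ be the space of skew matrices and $Z_0=\Sy\times\Sy$. Splitting $A$ into its symmetric and skew parts, we identify $Z$ with $Z_0\times\Sk$ and write $z=(z_0,W)$. Let $T_k\subset Z_0$ be the tangent space to the graph of $S$ at $X_k$.

We describe the part of $\Lambda$ that lies over a neighborhood of the ray $\{\rho C_k:\rho>0\}$. We take $k=3$; the other cases follow by permuting the indices cyclically. For $(H,K)$ near this ray, $H$ has simple eigenvalues, with unit eigenvectors $v_1,v_2,v_3$ close to the standard basis. Define
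\begin{gather*}
E^\pm(H,K)=\big(v_3\cdot Hv_3,\ \ v_1\cdot Kv_1-v_2\cdot Kv_2,\ \ v_3\cdot K(v_1\pm v_2),\ \ v_3\cdot K(v_1\mp v_2),\ \ H_{12}\big),\\
\omega(H,K)=(v_1\cdot Hv_1)(v_1\otimes v_2-v_2\otimes v_1).
\end{gather*}
Suppose that the first three components of $E^\pm$ vanish. Then
\[
H\pm\omega=(v_1\cdot Hv_1)\,(v_1\mp v_2)\otimes(v_1\pm v_2),
\]
and $v_1\pm v_2$ is an eigenvector of $K$. Therefore $((H,K),\pm\omega)\in\Lambda$. The map $\omega$ is positively homogeneous of degree one, and the matrices $\omega_k=\omega(C_k)$, $k=1,2,3$, form a basis of $\Sk$.

At a point $H=\rho h_3$, $K=\rho\beta(-1,-1,2)$ of the ray, the variations of the eigenvectors satisfy
\[
(\delta v_1)_3=-(\delta v_3)_1=\delta H_{13}/\rho,\qquad(\delta v_2)_3=-(\delta v_3)_2=-\delta H_{23}/\rho .
\]
Hence the differential of $E^\pm$ is the same at all points of the ray, namely
\begin{equation}\label{dE}
\begin{gathered}
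dE^\pm(H,K)=(H_{33},\ K_{11}-K_{22},\ \ell_1\pm\ell_2,\ \ell_1\mp\ell_2,\ H_{12}),\\
\ell_1=K_{13}+3\beta H_{13},\qquad\ell_2=K_{23}-3\beta H_{23}.
\end{gathered}
\end{equation}
Its kernel $N_3$ does not depend on the sign and contains $C_3$.

The restriction of $dE^\pm$ to $T_3$ is injective. Indeed, let $(H,K)\in T_3\cap N_3$. Then
\[
H_{12}=(\mu^3_{13}+3\beta)H_{13}=(\mu^3_{23}-3\beta)H_{23}=H_{33}=0,
\]
so $H=th_3$ by (N2). Next, $0=K_{11}-K_{22}=tB_3h_3\cdot h_3$, so $t=0$ by (N1). Since $\dim T_k=5$, we obtain $Z_0=T_k\oplus N_k$. Let $\Pi_k$ be the projection onto $T_k$ along $N_k$.

The observation in part (a) of the next lemma, that the derivative is a projection, is borrowed from \cite{MS}.

\begin{lem}\label{leg}
Fix $k$, a sign, and $\rho>0$. For $z_0$ near $X_k-\rho C_k$ and $y$ near $0\in\R^2$, there is a unique point $X(z_0,y)$ of the graph near $X_k$ with
\begin{equation}\label{defX}
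E^\pm(X-z_0)=(0,0,0,y).
\end{equation}
It depends smoothly on $(z_0,y)$. The vector $\Gamma(z,y)=(X-z_0,\pm\omega(X-z_0))$ belongs to $\Lambda$, and $e(z+\Gamma(z,y))=0$. Moreover:
\begin{itemize}
\item[(a)] for each $y$ and each $t<1$, the map $z\mapsto z+t\Gamma(z,y)$ is open;
\item[(b)] at $(X_k-\rho C_k,0)$ we have $\partial_{z_0}X=\Pi_k$, and the ranges of $\partial_yX$ for the two signs together span the space $T_k^o$ of off-diagonal pairs in $T_k$. These ranges do not depend on $\rho$.
\end{itemize}
\end{lem}

\begin{proof}
The first assertions follow from the implicit function theorem and the discussion above. Differentiating \eqref{defX} shows that, at every $(z_0,y)$, the derivative $\Pi=\partial_{z_0}X$ is the projection onto the tangent space of the graph at $X$ along the kernel of $dE^\pm$ at $X-z_0$. Thus $(1-t)I+t\Pi$ is invertible for $t<1$. The derivative of the map in (a) is block triangular, with this block on $Z_0$ and the identity on $\Sk$. This proves (a).

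For $k=3$, the range of $\partial_yX$ is $\{(H,K)\in T_3^o:\ell_1\pm\ell_2=0\}$, by \eqref{dE} and (N1). By (N2) these are two different planes in the three-dimensional space $T_3^o$. This proves (b).
\end{proof}

\subsection{Controllability}
For $n=0,1,2,\dots$, let $(k,\pm)$ run periodically through
\[
(1,+),\ (1,-),\ (2,+),\ (2,-),\ (3,+),\ (3,-).
\]
Let $\Gamma_n$ be the map from Lemma \ref{leg}, with $\rho=1$ for the sign $+$ and $\rho=\frac52$ for the sign $-$. Consider the discrete control system
\[
z^{n+1}=F_n(z^n,c^n),\qquad F_n(z,c)=z-\tau\Gamma_n(z,y),\qquad c=(\tau,y)\in(0,\infty)\times\R^2 .
\]
Thus $z^n$ lies inside a $\Lambda$-segment from $z^{n+1}$ to a zero of $e$. The \emph{reference controls} are $y=0$, with $\tau=\frac32$ for the sign $+$ and $\tau=\frac35$ for the sign $-$. By \eqref{T3}, they produce the periodic orbit
\[
(P_k,0)\ \longmapsto\ (P_k-\tfrac32C_k,-\tfrac32\omega_k)\ \longmapsto\ (P_{k+1},0).
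\]

\begin{lem}\label{control}
For some multiple $N$ of $6$, the derivative of $z^N$ with respect to $(c^0,\dots,c^{N-1})$, taken along the reference orbit, is onto $Z$.
\end{lem}

\begin{proof}
Let $\cR_n$ be the range of the derivative of $z^n$ with respect to the controls. Then
\[
\cR_0=\{0\},\qquad\cR_{n+1}=(\partial_zF_n)\cR_n+\operatorname{range}\partial_cF_n .
\]

\emph{Skew part.} Consider a pair of steps $(k,+),(k,-)$. Varying the second $\tau$ moves the end point along $(C_k,-\omega_k)$. Varying the first $\tau$ moves the intermediate point along $(C_k,\omega_k)$. Since $\Pi_kC_k=0$ and $\omega$ is homogeneous, the end point then moves along
\[
(C_k,\omega_k)-\tfrac35(-C_k,\omega_k)=(\tfrac85C_k,\tfrac25\omega_k).
\]
These two end point directions span a plane containing $(0,\omega_k)$. Each $\partial_zF_n$ is the identity on $\{0\}\times\Sk$. Hence $\cR_n\supset\{0\}\times\Sk$ for $n\ge6$, and it remains to study the projection $\cR$ of $\cR_n$ onto $Z_0$.

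On $Z_0$, the map $\partial_zF_n$ induces $I+\tau(I-\Pi_k)$, and $(1+\frac32)(1+\frac35)=4$. By Lemma \ref{leg}(b), a pair of steps therefore acts by
\[
\cR\longmapsto M_k\cR+\R C_k+T_k^o,\qquad M_k=4I-3\Pi_k .
\]
Write $Z_0=Z^d\oplus Z^o$, the sum of the diagonal and the off-diagonal pairs. By \eqref{mu} and \eqref{dE}, both $T_k$ and $N_k$ split accordingly. Hence so do $M_k$ and $\cR=\cR^d\oplus\cR^o$.

\emph{Off-diagonal part.} We have $M_k\cR^o+T_k^o=\cR^o+T_k^o$. After three pairs of steps, $\cR^o$ contains $T_1^o+T_2^o+T_3^o$. In each coordinate plane $(H_{ij},K_{ij})$, this sum contains the vectors $(1,\mu^k_{ij})$, $k=1,2,3$. By (N2), $\cR^o=Z^o$ from then on.

\emph{Diagonal part.} Here a pair of steps sends $\cR^d$ to $\cR^d_+=M_k\cR^d+\R C_k$. Since $M_k$ is invertible, the dimension never decreases, so it is eventually constant. Consider only pairs beyond that stage. Then $C_k\in M_k\cR^d$, and hence $C_k\in\cR^d$, because $M_kC_k=4C_k$. Also $C_{k-1}\in\cR^d$, by the preceding pair. Thus both $\cR^d$ and $\cR^d_+$ contain the plane
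\[
Y=\{(h,\beta Jh):h\in\fa\}.
\]
Consequently $\cR_+^d$ contains the vector
\[
v=\tfrac13(M_kC_{k-1}-C_{k-1})=(I-\Pi_k)C_{k-1},
\]
which lies in the plane $N_k^d=N_k\cap Z^d=\spn\{(h_k,0),(0,Jh_k)\}$.

Suppose that $v$ were a multiple of $C_k$. Then $\Pi_kC_{k-1}\in Y\cap T_k$, which is $\{0\}$ by (N1). So $C_{k-1}=v$ would be a multiple of $C_k$, which is false. Hence $v$ and $C_k$ span $N_k^d$, and $N_k^d\subset\cR_+^d$. Since $M_k-I$ maps $Z^d$ into $N_k^d$, we also get $\cR^d\subset\cR_+^d$. After three further pairs, $\cR^d\supset N_1^d+N_2^d+N_3^d=Z^d$.
\end{proof}

\subsection{Proof of Theorem \ref{law}}
Let $S$ be the law of Lemma \ref{config}, let $N$ be as in Lemma \ref{control}, and put $c_0=\frac12\eta|x^1-x^2|$. For $0\le n<N$, choose a small bounded open neighborhood $\mathcal A_n$ of the reference value of $(z^n,c^n)$. We require that, on $\mathcal A_n$, Lemma \ref{leg} applies, $\tau>\frac12$, and $|X-X_k|<c_0/4$.

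By Lemma \ref{control} and the implicit function theorem, $(P_1,0)$ has an open neighborhood $V$ with the following property. Every $z^0\in V$ can be steered to $z^N=(P_1,0)$, with $(z^n,c^n)\in\mathcal A_n$ for all $n<N$. Put $V_N=V$, and define by backward induction
\[
\mathcal B_n=\{(z,c)\in\mathcal A_n:F_n(z,c)\in V_{n+1}\},\qquad V_n=\{z:(z,c)\in\mathcal B_n\text{ for some }c\}.
\]
These sets are open, and the steering property gives $V_N\subset V_0$. Let
\[
\U=\bigcup_{n=0}^{N-1}\big\{z+t\Gamma_n(z,y):\ (z,\tau,y)\in\mathcal B_n,\ -\tau\le t<1\big\}.
\]
The set $\U$ is bounded and contains $(P_1,0)$. It is open by Lemma \ref{leg}(a).

A point of $\U$ lies on a half-open $\Lambda$-segment in $\U$ that runs from a point $z'\in V_{n+1}$ to a zero of $e$. Unless it equals $z'$, split it into $z'$ and a point very near the other end. In turn, $z'$ is the point $t=0$ of a segment of the next family; when $n+1=N$ we use $V_N\subset V_0$. Split $z'$ in the same way, and continue.

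Each of these later splittings puts a fraction at least $\tau/(1+\tau)>\frac13$ of the remaining mass at a point where $e$ is as small as we wish. Since $e$ is bounded on $\U$, finitely many splittings give $\int e\,dm<\epsilon$. After at least six of them, the support contains points whose strain rates are within $c_0/3$ of those of $X_1$ and of $X_2$. The latter are at distance $2c_0$ from each other. Thus Condition (L) holds, and $D_*\in\cO(S)$.

Now let $\tilde S$ be a law that is $C^1$-close to $S$ on a ball $\{|D|\le L\}$ containing the strain rates of $X_1,X_2,X_3$ in its interior. Then \eqref{defX} can be solved for the graph of $\tilde S$ on fixed neighborhoods, and the solution is $C^1$-close to $X$. The proof of Lemma \ref{leg}(a) is unchanged. The steering property persists, because it comes from a submersion. The construction above then gives $D_*\in\cO(\tilde S)$.

To obtain a polynomial law, approximate $\Phi$ in $C^2(\{|D|\le2L\})$ by a polynomial and average it over $O(3)$. Then add the convex term $(2|D|/3L)^{2j}$. As $j\to\infty$, this term tends to zero in $C^2(\{|D|\le L\})$. For large $j$, its Hessian makes the sum uniformly convex on $\{|D|\ge2L\}$. Hence \eqref{P} holds everywhere. \qed

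\begin{remk}
For $S_0(D)=2\nu D$, the function $G$ in Lemma \ref{config} does not depend on $D_*$. The modification can then be made simultaneously, with one value of $\eta$, at all points $d_1>d_2>d_3$ of the lattice $\fa\cap\mathbb Z^3$. This gives a single strongly parabolic law, $C^\alpha$-close to $S_0$, for which $\cO(S)$ contains all these points. Suppose that $u_0\in H^4$ is smooth and that the range of $x\mapsto\lambda(\D u_0(x))$ has an interior point in $\fa$. Then Theorem \ref{cauchy}(i) applies to $Mu_0$ for every large $M$.
\end{remk}

\section{Strong solutions: Proof of Proposition \ref{strong}}\label{s-strong}

Let $\mathbb A(x,t)\colon\Sy\to\Sy$ be linear and continuous in $(x,t)\in\T^3\times[0,T]$, where $T<\infty$. Assume that $\mathbb AH:H\ge c|H|^2$ for singular $H$. By compactness, for large $M$ the form
\[
A\mapsto\mathbb A(A^s)^\circ:(A^s)^\circ+M(\tr A)^2
\]
is uniformly positive on all rank-one matrices. G\aa rding's inequality then gives, for solenoidal $w$ and uniformly in $t$,
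\begin{equation}\label{garding}
\int_{\T^3}\mathbb A\,\D w:\D w\ge c'\|\nabla w\|_{L^2}^2-C\|w\|_{L^2}^2 .
\end{equation}

For (c), let $u,v$ be the two solutions and $w=u-v$. Test the difference of the equations with $w$, and apply \eqref{garding} to $\mathbb A=\int_0^1S'(\D v+s\D w)\,ds$ on compact time intervals. This gives $\frac d{dt}\|w\|_{L^2}^2\le C\|w\|^2_{L^2}$, so $w=0$.

Let $\PP$ be the Leray projection, and define
\[
\mathcal N(u)=\big(u_t+\PP\dv(u\otimes u-S(\D u)),\ u(0)\big).
\]
By the Moser estimates, $L^\infty_tW^{3,2}_x\cap L^2_tW^{4,2}_x$ is an algebra, on which smooth functions vanishing at $0$ act smoothly by composition. Since $S(0)=0$, the map $\mathcal N\colon E_T\to L^2(0,T;H^3)\times H^4$ is $C^1$ for every $T\le\infty$.

Let $T<\infty$, and let $\tilde u$ be smooth on $\T^3\times[0,T]$. Differentiate the equation $\mathcal N'(\tilde u)w=(f,w_0)$ up to four times in $x$, and use \eqref{garding} with $\mathbb A=S'(\D\tilde u)$. The commutators are of lower order, and we obtain
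\[
\frac d{dt}\|w\|_{H^4}^2+c''\|w\|_{H^5}^2\le C\big(\|w\|_{H^4}^2+\|f\|_{H^3}^2\big).
\]
The same estimate holds for the Fourier--Galerkin approximations. Hence $\mathcal N'(\tilde u)$ is an isomorphism, and $\mathcal N$ is a diffeomorphism near $\tilde u$. This is also true for $T=\infty$ and $\tilde u=0$. In that case the coefficients are constant and $w$ has mean zero, so by Plancherel's theorem the term $C\|w\|_{H^4}^2$ is absent.

For (a), apply this on $[0,1]$ to $\tilde u(t)\equiv u_0$, and write $\mathcal N(\tilde u)=(f,u_0)$. For small $T$ and $\delta$ we may put
\[
u^\delta=\mathcal N^{-1}\big(f\mathbf 1_{(T,1)}+\delta\,\PP\dv F,\ u_0\big).
\]
The restriction of $u^\delta$ to $(0,T)$ has the required properties.

For (b), let $H_0=(e_1\otimes e_2)^s$, where $e_1,e_2,e_3$ is the standard basis, and put $\sigma(s)=S(sH_0)_{12}$. By \eqref{P}, $\sigma'\ge c/2$. By \eqref{iso}, $S(sH_0)_{23}=0$. Thus $\tilde u=(v(x_2,t),0,0)$ solves \eqref{eq}, with $\pi=S(\D\tilde u)_{22}$, provided
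\[
v_t=\partial_2\,\sigma(\partial_2v),\qquad v(0)=v_0 .
\]
For this scalar equation, $\partial_2v$ obeys the maximum principle. The classical theory of uniformly parabolic equations \cite[Ch.~V]{LSU} gives a global smooth solution, with each derivative bounded uniformly in time. The energy identity gives $v(t)\to0$ in $L^2$, hence in every Sobolev norm.

Choose $T_1>1$ so large that $(0,\tilde u(T_1))$ lies in the neighborhood where $\mathcal N$ is invertible for $T=\infty$. For data near $\tilde u(0)$ and small $\delta$, solve first on $[0,T_1]$ near $\tilde u$, and then on $[T_1,\infty)$ near $0$. The resulting solution depends continuously in $E_\infty$ on the datum and on $\delta$. \qed

\section{Existence by the Baire category method}\label{s-baire}

We now prove Theorem \ref{general}. We use the argument by points of continuity of a Baire-one map, due to Kirchheim \cite{Ki}; see also \cite{DS,Y}.

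Fix $\delta>0$. Functions on $O$ are extended by zero to $\T^3\times\R$. Let $\X_0$ be the set of pairs $(w,R)\in C_c^\infty(O;\R^3)\times C_c(O;\Sy)$ such that
\begin{gather}
\dv w=0,\qquad w_t=\PP\dv(R-\bar u\otimes w-w\otimes\bar u-w\otimes w),\label{pert}\\
\|w\|_{L^\infty}<\delta,\qquad(\nabla\bar u+\nabla w,\bar\Sigma+R)\in\U\ \text{ on }O .\notag
\end{gather}
Then $(0,0)\in\X_0$. Since $\U$ is bounded, the pairs $(\nabla w,R)$ are uniformly bounded. They therefore lie in a closed ball of $L^2(O)$, on which the weak topology is compact and metrizable. Let $\X$ be the closure of $\X_0$ under uniform convergence of $w$ together with weak $L^2$ convergence of $(\nabla w,R)$. This is a complete metric space. Each of its elements satisfies \eqref{pert}, vanishes outside $O$, and has $(\nabla w,R)$ bounded. Put
\[
I(w,R)=\int_Oe(\nabla\bar u+\nabla w,\bar\Sigma+R).
\]
For a ball $B\subset O$, let $\X_B$ be the set of $(w,R)\in\X$ for which $\D\bar u+\D w$ has essential oscillation greater than $c_0$ on $B$.

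\begin{thm}\label{density}
For every $\epsilon>0$ and every ball $B\subset O$, the set of $(w,R)\in\X_0\cap\X_B$ with $I(w,R)<\epsilon$ is dense in $\X$.
\end{thm}

The proof is given in the last section.

\begin{proof}[Proof of Theorem \ref{general}]
The map $(w,R)\mapsto(\nabla w,R)$, from $\X$ to $L^2(O)$ with its norm topology, is a pointwise limit of continuous maps. Indeed, compose it with the projections onto the first $j$ vectors of an orthonormal basis. Its points of continuity therefore form a residual set. At such a point $I$ is continuous, so $I=0$ there by Theorem \ref{density}.

The functions with essential oscillation at most $c_0$ on $B$ form a closed convex subset of $L^2$, which is weakly closed. Hence $\X_B$ is open, and it is dense by Theorem \ref{density}. Let $B$ run through a countable base of $O$. Baire's theorem gives $(w,R)$ that belongs to all the sets $\X_B$ and has $I(w,R)=0$.

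Put $u=\bar u+w$. Then $\bar\Sigma+R=S(\D u)$ almost everywhere in $\Omega_T$. Adding \eqref{sub} and \eqref{pert}, we see that $u$ solves \eqref{eq} with
\[
\pi=\bar\pi+\Delta^{-1}\dv\dv(R-\bar u\otimes w-w\otimes\bar u-w\otimes w)\in L^\infty(0,T;L^2).
\]
Thus $u$ is a Lipschitz solution with the required properties, and $\|u-\bar u\|_{L^\infty}\le\delta$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{The approximation step: Proof of Theorem \ref{density}}

It suffices to approximate a given $(w,R)\in\X_0$. Put $u=\bar u+w$ and $z=(\nabla u,\bar\Sigma+R)$. Then $z\colon O\to\U$ is continuous. Let $L$ bound both $e$ and its Lipschitz constant on $\U$, and fix a small $\rho>0$.

\subsection*{Step 1}
Fix $y\in O$. By Condition (L), there is an admissible laminate $m=\sum m_i\delta_{z_i}$ in $\U$ with barycenter $z(y)$ and $\int e\,dm<\rho$. Choose $\rho_y\in(0,\rho)$ so small that
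\begin{itemize}
\item the $3\rho_y$-neighborhood of the skeleton of $m$ lies in $\U$;
\item the strain rates of two of the points $z_i$ differ by more than $c_0+6\rho_y$.
\end{itemize}
Let $\mathcal Q\Subset O$ be any open cube centered at $y$, of diameter less than $\rho$, on which $|z-z(y)|<\rho_y$.

\subsection*{Step 2}
Apply Lemma \ref{lam} to $m$ in $\mathcal Q$, with a tolerance less than $\rho_y$, to obtain $(w_{\mathcal Q},R_{\mathcal Q})$. Define
\[
R'_{\mathcal Q}=(u\otimes w_{\mathcal Q}+w_{\mathcal Q}\otimes u+w_{\mathcal Q}\otimes w_{\mathcal Q})^\circ .
\]
Since $u$ is bounded, we may decrease the tolerance so that
\[
|R'_{\mathcal Q}|<\rho_y,\qquad|w_{\mathcal Q}|<\min\{\rho,\ \delta-\|w\|_{L^\infty}\}.
\]
The pair $(w+w_{\mathcal Q},R+R_{\mathcal Q}+R'_{\mathcal Q})$ satisfies \eqref{pert}, because $\PP\dv$ annihilates multiples of the identity. On $\mathcal Q$, the new state
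\[
\tilde z=z+(\nabla w_{\mathcal Q},R_{\mathcal Q}+R'_{\mathcal Q})
\]
stays within $3\rho_y$ of the skeleton, and hence in $\U$. It is within $3\rho_y$ of $z_i$ on disjoint open sets of measure at least $(1-\rho)m_i|\mathcal Q|$. Therefore its strain rate has essential oscillation greater than $c_0$ on $\mathcal Q$, and
\begin{equation}\label{cube}
\int_{\mathcal Q}e(\tilde z)\le(\rho+3L\rho+L\rho)|\mathcal Q| .
\end{equation}

\subsection*{Step 3}
By Vitali's covering theorem, finitely many disjoint cubes of this kind cover $O$ up to a set of measure less than $\rho$. Make the modification of Step 2 in each of them, and call the result $(w^\rho,R^\rho)$. It belongs to $\X_0$, and by \eqref{cube}
\[
I(w^\rho,R^\rho)\le(1+4L)\rho|O|+L\rho .
\]
For small $\rho$, one of the cubes is contained in $B$, so $(w^\rho,R^\rho)\in\X_B$.

Finally, let $\rho\to0$. The functions $\sum w_{\mathcal Q}$ and $\sum R'_{\mathcal Q}$ tend to zero uniformly. The fields $\sum(\nabla w_{\mathcal Q},R_{\mathcal Q})$ are uniformly bounded, and they have mean zero on each cube, whose diameter is less than $\rho$. Hence they tend to zero weakly in $L^2(O)$. Thus $(w^\rho,R^\rho)\to(w,R)$ in $\X$, which proves the theorem. \qed

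\end{document}
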